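\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FFF}{\mathcal F}
\newcommand{\OOO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\comps}[1]{\mathsf{#1}}

\begin{document}

\title[Automorphisms of the Fermat quartic in characteristic $3$]
{The automorphism group of the Fermat quartic surface in characteristic $3$: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without machine computation, of the theorem of Kond\=o and Shimada that $\PGU_4(\F_9)$ and two explicit involutions generate the automorphism group of the Fermat quartic surface in characteristic $3$.
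\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a $K3$ surface has large Picard number, finding generators of its automorphism group usually takes a long computation. Kond\=o and Shimada~\cite{KS} carried out such a computation by machine for the supersingular $K3$ surface of Artin invariant $1$ in characteristic $3$. In this paper we prove their theorem, with the same generators, by an argument that can be checked by hand.

\medskip
We work over an algebraically closed field of characteristic $3$, and write $\F_9=\F_3(i)$ with $i^2=-1$. The surface in question is
$$
X:=\{w^4+x^4+y^4+z^4=0\}\subset\P^3 .
$$
Let $S$ be its N\'eron--Severi lattice and $h\in S$ the class of a plane section. By a result of Shioda (see~\cite[Section 3]{KK}), $X$ is supersingular of Artin invariant $1$, which means that $S$ has rank $22$ and $S^\vee/S\cong(\Z/3\Z)^2$. Over $\F_9$ the equation of $X$ is a Hermitian form, and the stabilizer $\Aut(X,h)$ of $h$ in $\Aut(X)$ is the unitary group $\PGU_4(\F_9)$.

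\medskip
Let $D_1$ be the sum of the first six lines of Table~\ref{table:lines}, and $D_2$ the sum of the other ten. The lines are numbered as in~\cite{KS}. The last two columns are explained in Section~\ref{subsec:symbols}. We put
$$
m_1:=3h-D_1,\qquad m_2:=5h-D_2 .
$$
Thus $|m_1|$ is cut out by the cubics through six lines, and $|m_2|$ by the quintics through ten lines.

\begin{table}[ht]
{\small
$$
\begin{array}{c|l|l|l|l}
&\ell&\text{linear forms defining $\ell$}&p(\ell)&\text{symbol}\\ \hline
D_1&\ell_{22}&w+iy-iz,\ \ x-iy-iz&(i,\,1,\,1)&[1]\\
&\ell_{50}&w+y+iz,\ \ x-iy-z&(1,\,-i,\,-1)&[2]\\
&\ell_{65}&w+(1+i)y,\ \ x+(1+i)z&(-1-i,\,0,\,i)&[3]\\
&\ell_{21}&w+iy-iz,\ \ x+iy+iz&(1,\,i,\,i)&\comps a=[456]\\
&\ell_{88}&w-y-z,\ \ x-y+z&(1,\,-1,\,1)&\comps b=[347]\\
&\ell_{63}&w+y-z,\ \ x+y+z&(i,\,i,\,i)&\comps c=[267|145]\\ \hline
D_2&\ell_{3}&w+(1+i)z,\ \ x-(1-i)y&(i,\,-1-i,\,0)&[1]\\
&\ell_{6}&w+(1-i)z,\ \ x+(1-i)y&(1+i,\,-1,\,0)&[2]\\
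&\ell_{18}&w+iy+iz,\ \ x-iy+iz&(-1,\,i,\,-i)&[3]\\
&\ell_{35}&w-iy+iz,\ \ x+y+z&(1-i,\,1-i,\,1-i)&[4]\\
&\ell_{92}&w-(1-i)y,\ \ x-(1+i)z&(-i,\,0,\,-1+i)&[5]\\
&\ell_{111}&w-(1+i)x,\ \ y-(1-i)z&(0,\,1,\,-1+i)&[6]\\
&\ell_{110}&w-(1+i)x,\ \ y+(1-i)z&(0,\,i,\,1+i)&\comps a=[147]\\
&\ell_{1}&w+(1+i)z,\ \ x+(1+i)y&(1-i,\,-1,\,0)&\comps b=[367|245]\\
&\ell_{74}&w-y+iz,\ \ x-iy+z&(1,\,-i,\,1)&\comps c=[567|123]\\
&\ell_{90}&w-(1-i)y,\ \ x+(1-i)z&(1+i,\,0,\,-1)&\comps d=[234|167]
\end{array}
$$
}
\caption{The components of $D_1$ and $D_2$}\label{table:lines}
\end{table}

\begin{proposition}\label{prop:phi}
For $\nu=1,2$, the linear system $|m_\nu|$ defines a morphism $\phi_\nu\colon X\to\P^2$ of degree $2$. The curves that it contracts form a configuration of type $6A_1+4A_2$ if $\nu=1$, and of type $A_1+A_2+2A_3+2A_4$ if $\nu=2$.
\end{proposition}

Since $X$ is minimal, the covering involution of $\phi_\nu$ is an automorphism $g_\nu$ of $X$. In~\cite{KS}, the map $\phi_\nu$ is printed as a triple of polynomials $F_{\nu0},F_{\nu1},F_{\nu2}$, chosen in~\cite[Section 5]{KS} as a basis of this linear system. So $g_1$ and $g_2$ are exactly the involutions of that paper. Its main theorem is the following.

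\begin{theorem}[Kond\=o--Shimada]\label{thm:main}
The group $\PGU_4(\F_9)$ and the involutions $g_1$, $g_2$ generate $\Aut(X)$.
\end{theorem}

For $\nu=1,2$, we put
$$
W_\nu:=\{\,b\in S^\vee\mid (b,h)=\nu+1,\ \ b^2=-2+2\nu/3\,\}.
$$
The reflection in a vector $b\in W_\nu$ sends $h$ to $h+3^\nu b$. We deduce the theorem from three statements.
\begin{enumerate}
\item The group $\PGU_4(\F_9)$ is transitive on $W_1$ and on $W_2$.
\item If $\gamma\in\Aut(X)$ moves $h$, then $(b,h^\gamma)<0$ for some $b\in W_1\cup W_2$.
\item We have $h^{g_\nu}=h+3^\nu b_\nu$ for some $b_\nu\in W_\nu$.
\end{enumerate}

\medskip
Conway~\cite{Con83} derived the simple roots of the even unimodular lattice $L$ of signature $(1,25)$ from the covering radius of the Leech lattice, and Borcherds~\cite{Bor87} used them to study sublattices of $L$. Kond\=o~\cite{Kon} brought this method to $K3$ surfaces, and Dolgachev and Kond\=o~\cite{DK} treated the counterpart of $X$ in characteristic $2$. For the complex Fermat quartic, generators were found only recently, by Keum, Oguiso and Yu~\cite{KOY}.

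\medskip
The works closest to ours are~\cite{KK} and~\cite{KS}. Katsura and Kond\=o~\cite{KK} embedded $S$ in $L$ with complement $2A_2$, and showed that the Weyl vector projects to $h$. From the Steiner system $S(5,8,24)$ and the subgroup structure of finite simple groups, they found that the resulting chamber has $112+648+5184$ walls, which form three orbits under its symmetry group. The proof of Theorem~\ref{thm:main} in~\cite{KS}, the only one we know of, uses a computer to verify the Weyl vector, to list the walls and their orbits, to test the classes $m_\nu$, and to find the matrices of the $g_\nu$. We keep the embedding of these papers and the final descent of~\cite{KS}, but we do not assume their results.

\medskip
Our main new tool is the inequality
\begin{equation}\label{eq:key}
(v,h)^2-4v^2>8\qquad\text{for all } v\in S^\vee\setminus\Z h,
\end{equation}
which comes from summing $(v,\ell)$ and $(v,\ell)^2$ over the lines $\ell$ of $X$. It replaces all the enumerations of lattice vectors. For (1), it shows that a vector of $W_\nu$ behaves like a section of the pencil of planes through some line, so that the translations of this pencil can be used. For (2), it produces the Weyl vector and identifies the roots that matter. For (3), it shows that a given list of contracted curves is complete. We need no basis of $S$, no coordinates on the Leech lattice and no chamber decomposition. The one deep input, on which~\cite{KK} and~\cite{KS} also depend, is the covering radius of the Leech lattice. The explicit calculation that remains concerns the particular divisors $D_1$ and $D_2$, and is recorded in Tables~\ref{table:lines} and~\ref{table:chains}.

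\medskip
Section~\ref{sec:Leech} recalls what we need about the Leech lattice. In Section~\ref{sec:NS} we study the lines of $X$ and prove~\eqref{eq:key} and statement (1). Statements (2) and (3) are proved in Sections~\ref{sec:emb} and~\ref{sec:inv}, the latter together with Proposition~\ref{prop:phi}. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{The Leech lattice}\label{sec:Leech}

\subsection{Notation}
The bilinear form of a lattice $M$ is written $(u,v)$, and $v^2:=(v,v)$. A \emph{root} is a vector $r\in M$ with $r^2=-2$, and root lattices are negative-definite. We write $M^\vee$ for the dual lattice. If $M$ is even, then $q_M\colon M^\vee/M\to\Q/2\Z$ denotes the discriminant form $v\mapsto v^2$. Groups act from the right, and a curve on $X$ is identified with its class in $S$.

We use two standard facts about $S$. By the Hodge index theorem, the orthogonal complement of a vector of positive square is negative-definite. In particular, if $u^2=v^2>0$ and $(u,v)>0$, then $(u,v)\ge u^2$, with equality only for $u=v$. By the Riemann--Roch theorem, a root of $S$ is either positive on all ample classes or negative on all of them.

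\subsection{The covering radius}
The next theorem combines the uniqueness of the Leech lattice~\cite{Con69} with the value of its covering radius~\cite{CPS}. Conceptual proofs of both are given in~\cite{Bor85}.

\begin{theorem}\label{thm:covering}
Let $\Lambda$ be an even unimodular negative-definite lattice of rank $24$ without roots. For every $u\in\Lambda\otimes\R$, there is $\lambda\in\Lambda$ with $(u-\lambda)^2\ge-2$.
\end{theorem}

We apply it in the following form. The argument is Conway's~\cite{Con83}.

\begin{corollary}\label{cor:root}
Let $L$ be an even unimodular lattice of signature $(1,25)$, and let $\omega,\omega'\in L$ satisfy $\omega^2=\omega'^2=0$ and $(\omega,\omega')>0$. If $\omega$ is primitive and is orthogonal to no root, then $L$ has a root $r$ with $(r,\omega)=1$ and $(r,\omega')\le0$.
\end{corollary}

\begin{proof}
Put $u:=\omega'/(\omega,\omega')$, and choose $r_0\in L$ with $(r_0,\omega)=1$. Then $u-r_0$ is orthogonal to $\omega$. Theorem~\ref{thm:covering} for $\Lambda=\omega^\perp/\Z\omega$ gives $r\in r_0+\omega^\perp$ with $(u-r)^2\ge-2$. Adding $n\omega$ to $r$ leaves $(u-r)^2$ unchanged and adds $2n$ to $r^2$, so we may assume $r^2=-2$. The inequality then reads $(r,u)\le0$.
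\end{proof}

\section{Lines and the N\'eron--Severi lattice of $X$}\label{sec:NS}

\subsection{The lines}\label{subsec:lines}
We recall the classical geometry of the Hermitian surface~\cite{Seg}. Write $A^{(3)}$ for the matrix obtained by cubing the entries of $A$. An automorphism fixing $h$ is given by a matrix $A$, which can be scaled so that $A\,{}^t\!A^{(3)}=1$. This equation forces $(A^{(3)})^{(3)}=A$, so that $\Aut(X,h)=\PGU_4(\F_9)$, as stated above.

By a \emph{line} we mean a line on $X$ defined over $\F_9$. Let $\ell$ be a line. By Witt's theorem, there are coordinates $\xi=(\xi_1,\xi_2)$, $\eta=(\eta_1,\eta_2)$ over $\F_9$ in which
$$
\ell=\{\xi=0\},\qquad X=\{\xi_1^3\eta_1-\xi_1\eta_1^3+\xi_2^3\eta_2-\xi_2\eta_2^3=0\}.
$$
There are ten planes over $\F_9$ through $\ell$. On the plane $\xi=s(c_1,c_2)$, the equation becomes $s^3t-st^3=0$ with $t=\bar c_1\eta_1+\bar c_2\eta_2$. So each of these planes cuts out $\ell$ and three other lines, which we call a \emph{triple} of $\ell$. The lines disjoint from $\ell$ are the graphs $\eta=\xi H$ of the $81$ Hermitian $2\times2$ matrices $H$. Hence there are $1+30+81=112$ lines.

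The maps $(\xi,\eta)\mapsto(\xi,\eta+\xi H)$ form a subgroup $N_\ell\cong(\Z/3\Z)^4$ of $\Aut(X,h)$. It preserves $\ell$ and each triple of $\ell$, and it is simply transitive on the lines disjoint from $\ell$.

\subsection{The discriminant form}
Let $\tau\in\Aut(X,h)$ be the map that multiplies the coordinate $w$ by $i$.

\begin{lemma}\label{lem:disc}
The group $S^\vee/S$ has a basis $\alpha,\alpha^\tau$ with $\alpha^{\tau^2}=-\alpha$ and
$$
q_S(j\alpha+k\alpha^\tau)=\tfrac23(j^2+k^2).
$$
\end{lemma}

\begin{proof}
The quotient $\pi\colon X\to Y$ by $\tau^2$ is the double plane branched along the smooth quartic $x^4+y^4+z^4=0$. This is a del Pezzo surface, so its Picard lattice is unimodular. For $v\in S^\vee$, the projection formula therefore shows that $\pi_*v$ is an integral class. Hence $v+v^{\tau^2}=\pi^*\pi_*v\in S$, that is, $\tau^2=-1$ on $S^\vee/S$.

As $-1$ is not a square in $\F_3$, any $\alpha\ne0$ gives a basis $\alpha,\alpha^\tau$. It is orthogonal, because $(\alpha,\alpha^\tau)=(\alpha^\tau,-\alpha)$. The form $q_S$ is non-degenerate with values in $\frac23\Z/2\Z$, so $q_S(\alpha)=\pm\frac23$. If the sign is negative, we replace $\alpha$ by $\alpha+\alpha^\tau$.
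\end{proof}

\begin{corollary}\label{cor:disc}
{\rm(1)} For $v\in S^\vee$ we have $v^2\in\frac23\Z$, and $v^2\in2\Z$ only if $v\in S$.

{\rm(2)} Elements of $S^\vee/S$ with the same value of $q_S$ lie in one orbit of $\langle\tau\rangle$.

{\rm(3)} Each group $N_\ell$ acts trivially on $S^\vee/S$.
\end{corollary}

\begin{proof}
The first two assertions are read off from the lemma. The isometries of $q_S$ are the eight signed permutations of the basis, and $N_\ell$ has odd order. This gives the third.
\end{proof}

\subsection{The pencil of planes through a line}
Fix a line $\ell$ and put $f:=h-\ell$. Then $f^2=0$, each triple of $\ell$ has sum $f$, and the $30$ lines in these triples are orthogonal to $f$. In particular, lines of different triples are disjoint. So the subgroup $R\subset f^\perp\subset S$ generated by the $30$ lines satisfies $R/\Z f\cong10A_2$. A line disjoint from $\ell$ spans with $f$ a unimodular sublattice of $S$, whose complement is isomorphic to $f^\perp/\Z f$. Hence $f^\perp/\Z f$ has rank $20$ and discriminant $9$, and
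\begin{equation}\label{eq:index}
[f^\perp:R]=\sqrt{3^{10}/9}=81 .
\end{equation}
We consider the set
$$
\Sigma_\ell:=\{\,v\in S^\vee\mid (v,f)=1,\ \ -2\le v^2<0,\ \ (v,e)\ge0\text{ for the $30$ lines $e$}\,\}.
$$
It contains the lines disjoint from $\ell$, which are sections of the pencil $|f|$. The count~\eqref{eq:index} and part (1) below appear in~\cite[Lemma 2.8]{KK}; see also~\cite{Deg} for such pencils. Part (2) extends the count to $S^\vee$.

\begin{proposition}\label{prop:sections}
{\rm(1)} The lines generate $S$.

{\rm(2)} Elements of $\Sigma_\ell$ that are congruent modulo $S$ lie in one orbit of $N_\ell$.
\end{proposition}

\begin{proof}
A vector $v\in\Sigma_\ell$ has intersection number $1$ with one line of each triple and $0$ with the other two. We say that $v$ selects that line. Suppose that $v,v'\in\Sigma_\ell$ and $v'-v\in R$. The intersection numbers of an element of $R$ with the three lines of a triple are congruent to each other modulo $3$. So $v$ and $v'$ select the same lines, and $v'-v\in R\cap R^\perp=\Z f$. Since $(v+nf)^2=v^2+2n$, we get $v'=v$. By~\eqref{eq:index}, each class modulo $S$ thus contains at most $81$ elements of $\Sigma_\ell$.

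It also follows that the $81$ lines disjoint from $\ell$ represent all elements of the set $\{v\in S\mid(v,f)=1\}$ modulo $R$. This set generates $S$, which proves (1).

By Corollary~\ref{cor:disc}\,(3), part (2) will follow if $N_\ell$ acts freely on $\Sigma_\ell$. Suppose that $\gamma\in N_\ell$ fixes $v\in\Sigma_\ell$. Then $\gamma$ preserves one line in each triple, and hence all $30$ lines, because $\gamma^3=1$. These lines and $\ell$ span $S\otimes\Q$. So $\gamma$ preserves every line, and $\gamma=1$.
\end{proof}

\subsection{The basic inequality}
For every $v\in S\otimes\Q$, we have
$$
\sum_\ell(v,\ell)\,\ell=10\,(v,h)\,h-12\,v,
$$
where $\ell$ runs through the $112$ lines. Indeed, it is enough to check this when $v$ is a line, and then the left-hand side is $-2v+10(h-v)$. Intersecting with $h$ and with $v$, we obtain
\begin{equation}\label{eq:moments}
\sum_\ell(v,\ell)=28\,(v,h),\qquad \sum_\ell(v,\ell)^2=10\,(v,h)^2-12\,v^2 .
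\end{equation}

\begin{proposition}\label{prop:key}
If $v\in S^\vee\setminus\Z h$, then $(v,h)^2-4v^2>8$.
\end{proposition}

\begin{proof}
The left-hand side is invariant under $v\mapsto-v$ and $v\mapsto v+h$, so we may assume that $a:=(v,h)$ is $0$, $1$ or $2$. Since $n^2\ge n$ for every integer $n$, the equations~\eqref{eq:moments} give $-12v^2\ge28a-10a^2$. For $a=2$, this says $v^2\le-4/3$. For $a=1$, it says $v^2\le-3/2$, whence $v^2\le-2$ by Corollary~\ref{cor:disc}\,(1). Both cases follow.

Let $a=0$. As $v\ne0$, there is a line $\ell$ with $(v,\ell)\ne0$. Each of the ten triples of $\ell$ has sum $h-\ell$, and so contains a line on which $v$ has the opposite sign. Repeating the argument with one of these lines, we see that each sign occurs on at least ten lines. Hence $-12v^2\ge20$, and so $v^2\le-2$. If $v^2=-2$, then $v$ is a root of $S$ orthogonal to the ample class $h$, which is impossible.
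\end{proof}

\begin{proposition}\label{prop:transitive}
For $\nu=1,2$, any two vectors of $W_\nu$ are equivalent under $\Aut(X,h)$.
\end{proposition}

\begin{proof}
We first show that each $b\in W_\nu$ belongs to some $\Sigma_\ell$. Let $\ell$ be any line. Proposition~\ref{prop:key}, applied to $b-\ell\notin S$, gives
$$
8\,(b,\ell)>4b^2-\nu^2>-8 .
$$
So $b$ is non-negative on all lines, and hence on $f=h-\ell$. If $(b,f)=0$, then $b$ is orthogonal to $R$ and is therefore a multiple of $f$, contrary to $b^2<0$. Thus $0\le(b,\ell)\le\nu$. The value $\nu$ is attained, because~\eqref{eq:moments} gives $\sum(b,\ell)=56$ for $\nu=1$, and $\sum(b,\ell)=84\ne98=\sum(b,\ell)^2$ for $\nu=2$. If $(b,\ell)=\nu$, then $b\in\Sigma_\ell$.

Now let $b,b'\in W_\nu$. After applying a power of $\tau$ to $b$, we may assume $b\equiv b'\bmod S$. Choose lines with $b\in\Sigma_\ell$ and $b'\in\Sigma_{\ell'}$. Since $112>2\cdot31$, some line $\ell''$ is disjoint from both. An element of $N_{\ell''}$ carries $\ell$ to $\ell'$ without changing the class of $b$ modulo $S$. We conclude by Proposition~\ref{prop:sections}\,(2).
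\end{proof}

\section{Embedding of $S$ into a unimodular lattice}\label{sec:emb}

Let $T:=A_2\oplus A_2$. Its discriminant form is $-\frac23(j^2+k^2)$, which is $-q_S$ by Lemma~\ref{lem:disc}. Gluing $S$ and $T$ along an isomorphism $q_T\cong-q_S$ (see~\cite[Proposition 1.6.1]{Nik}), we obtain an even unimodular lattice $L$ of signature $(1,25)$ with
$$
S\oplus T\subset L\subset S^\vee\oplus T^\vee .
$$
Let $\rho\in T$ be the sum of two roots, one from each summand. Then $\rho^2=-4$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
(t,\rho)^2\le-4t^2\qquad\text{for all }t\in T^\vee .
\end{equation}
Since $q_T$ vanishes only at $0$, every vector of square $-2$ in $T^\vee$ is a root of $T$. No such vector is orthogonal to $\rho$, because no two roots of $A_2$ are orthogonal.

\begin{lemma}\label{lem:sign}
Let $v\in S^\vee\setminus\{0\}$ and $t\in T^\vee$ satisfy $v^2+t^2=-2$. Then $|(v,h^\gamma)|>|(t,\rho)|$ for every $\gamma\in\Aut(X)$.
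\end{lemma}

\begin{proof}
Replacing $v$ by its image under $\gamma^{-1}$, we may assume $\gamma=1$. By~\eqref{eq:CS}, we have $(t,\rho)^2\le4v^2+8$. If $v\notin\Z h$, we are done by Proposition~\ref{prop:key}. If $v=nh$ with $n\ne0$, then $(t,\rho)^2\le16n^2+8<(4|n|+1)^2$, so $|(t,\rho)|\le4|n|=|(v,h)|$. In the case of equality, one of the vectors $t\pm n\rho$ would have square $-2$ and be orthogonal to $\rho$.
\end{proof}

\begin{proposition}\label{prop:separate}
If $\gamma\in\Aut(X)$ and $h^\gamma\ne h$, then $(b,h^\gamma)<0$ for some $b\in W_1\cup W_2$.
\end{proposition}

\begin{proof}
The vectors $\omega:=h+\rho$ and $\omega':=h^\gamma+\rho$ of $L$ have square $0$, and $(\omega,\omega')=(h,h^\gamma)-4>0$. The vector $\omega$ is primitive, since $(\omega,\ell)=1$ for a line $\ell$. It is orthogonal to no root of $L$: we have seen this for the roots in $T^\vee$, and for the others it follows from Lemma~\ref{lem:sign}. So Corollary~\ref{cor:root} gives a root $b+t$ of $L$, with $b\in S^\vee$ and $t\in T^\vee$, such that
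$$
(b,h)+(t,\rho)=1,\qquad (b,h^\gamma)+(t,\rho)\le0 .
$$
These conditions force $b\ne0$, and Lemma~\ref{lem:sign} then shows that $(b,h)>0>(b,h^\gamma)$.

Hence $b$ is orthogonal to a positive combination of $h$ and $h^\gamma$, so $b^2<0$. Also $b^2=-2-t^2\ge-2$, and $b$ is not a root of $S$, because it separates two ample classes. By Corollary~\ref{cor:disc}\,(1), we have $b^2=-2+2\nu/3$ with $\nu=1$ or $2$. Put $a:=(b,h)$. By~\eqref{eq:CS} and Proposition~\ref{prop:key},
$$
(a-1)^2=(t,\rho)^2\le 8\nu/3<a^2 .
$$
The only positive integer solution is $a=\nu+1$. Thus $b\in W_\nu$.
\end{proof}

\section{The involutions $g_1$ and $g_2$}\label{sec:inv}

\subsection{Two lemmas on double planes}
A \emph{chain} of length $n$ is a sequence $e_1,\dots,e_n$ of distinct lines in which two lines meet exactly when they are consecutive. We also regard it as a reduced divisor.

\begin{lemma}\label{lem:theta}
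Let $C_1,C_2,C_3$ be mutually disjoint chains, and let $P,Q$ be two further lines, disjoint from each other. Suppose that, in each chain, $P$ meets exactly the first line and $Q$ meets exactly the last. Then $\Theta:=P+Q+C_1+C_2+C_3$ has square $2$, and $|\Theta|$ defines a morphism $X\to\P^2$ of degree $2$.
\end{lemma}

\begin{proof}
The dual graph of $\Theta$ has one more edge than it has vertices, so $\Theta^2=2$. Thus $\Theta$ is a connected reduced curve of arithmetic genus $2$, and adjunction together with $H^1(\OOO_X)=0$ gives $h^0(\OOO_X(\Theta))=3$. The curve $F:=\Theta-C_j$ is a cycle of at least four lines, so its dualizing sheaf $\OOO_F(F)$ is trivial. A nowhere vanishing section of this sheaf lifts to $X$, so $|F|$ has no base points. The base locus of $|\Theta|$ therefore lies in each $C_j$, and is empty.
\end{proof}

\begin{lemma}\label{lem:mirror}
Let $\phi\colon X\to\P^2$ be a morphism of degree $2$, with covering involution $g$, and let $m$ be the class of $\phi^*\OOO(1)$. Let $b\in W_\nu$ be orthogonal to $m$. Let $E$ be a set of lines, all orthogonal to $m$ and $b$, that form mutually disjoint chains of lengths $n_1,\dots,n_s$. Suppose that
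\begin{equation}\label{eq:numerical}
(h,m)^2-\sum_{j=1}^s\binom{n_j+2}{3}=8+3^\nu(\nu+1).
\end{equation}
Then $E$ is the set of all curves contracted by $\phi$, and $h^g=h+3^\nu b$.
\end{lemma}

\begin{proof}
To a chain $e_1,\dots,e_n$ we attach the divisor $\sum_k k(n+1-k)\,e_k$, which has degree $\binom{n+2}3$. Let $Z$ be the sum of these divisors over the chains of $E$. It is the unique vector in the span of $E$ with $(Z,e)=-2$ for all $e\in E$. We claim that
\begin{equation}\label{eq:mirror}
2h+3^\nu b=(h,m)\,m-Z .
\end{equation}
The difference of the two sides is orthogonal to $m$, $b$ and $E$, and by~\eqref{eq:numerical} it is orthogonal to $h$. So it is a vector of square $0$ orthogonal to $h$, and it vanishes.

Suppose that an irreducible curve $C\notin E$ is contracted by $\phi$. Then $(m,C)=0$, $C^2=-2$ and $(Z,C)\ge0$, so~\eqref{eq:mirror} gives
$$
0<2\,(h,C)\le-3^\nu(b,C).
$$
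Since $m^\perp$ is negative-definite, we have $(b,C)^2\le b^2C^2<4$. Hence $(b,C)=-1$. It follows that $(h,C)=1$ if $\nu=1$, and $1\le(h,C)\le4$ if $\nu=2$. In both cases $v:=b-C$ satisfies $v^2=b^2$ and $|(v,h)|\le\nu$. Then $(v,h)^2-4v^2\le\nu^2-4b^2<8$, which contradicts Proposition~\ref{prop:key}.

So $E$ is the set of contracted curves, and $g$ permutes it. In particular $g$ fixes $Z$, and preserves the non-degenerate subspace $M\subset S\otimes\Q$ spanned by $m$ and $E$. For any divisor $\Delta$, the divisors $\Delta+\Delta^g$ and $\phi^*\phi_*\Delta$ differ by contracted curves. Hence $b+b^g\in M$. But $b$ and $b^g$ are orthogonal to $M$, so $b^g=-b$. As $g$ fixes the right-hand side of~\eqref{eq:mirror}, we get $2h^g-3^\nu b=2h+3^\nu b$.
\end{proof}

\subsection{Symbols for the lines}\label{subsec:symbols}
To read off incidences between lines, we use the classical Klein correspondence between the lines of a Hermitian surface and the points of an elliptic quadric (see~\cite[Chapter 3]{PT}).

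Take two independent linear forms in $w,x,y,z$ over $\F_9$, and let
$$
(p,p^*):=(p_{01},p_{02},p_{03};\ p_{23},p_{31},p_{12})
$$
be the $2\times2$ minors of their coefficient matrix. Passing from their zero locus to its Hermitian orthogonal complement replaces $(p,p^*)$ by $(\overline{p^*},\overline p)$, up to a scalar. The zero locus lies on $X$ exactly when it equals its complement, that is, when the minors can be scaled so that $p^*=\overline p$. A line $\ell$ thus determines a vector $p(\ell):=p\in\F_9^3$ up to sign. For example, the minors of $\ell_{22}$ are $(1,-i,-i;-1,-i,-i)$, and multiplication by $i$ gives $p(\ell_{22})=(i,1,1)$.

We identify $\F_9^3$ with $\F_3^6$ by taking real and imaginary parts, and use the standard dot product. The Pl\"ucker relation becomes $p\cdot p=0$. So the lines correspond bijectively to the pairs $\pm p$ of non-zero isotropic vectors, and two distinct lines meet if and only if their vectors are orthogonal.

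It is convenient to pass to the non-degenerate hyperplane $V\subset\F_3^7$ on which the coordinates sum to zero. Let $\varepsilon_1,\dots,\varepsilon_7$ be the standard basis of $\F_3^7$. Up to sign, the non-zero isotropic vectors of $V$ are
$$
[j]:=\sum_{k\ne j}\varepsilon_k,\qquad [A]:=\sum_{k\in A}\varepsilon_k,\qquad [A|B]:=[A]-[B],
$$
where $A$ and $B$ are disjoint $3$-element subsets of $\{1,\dots,7\}$. We call them \emph{symbols}. For distinct symbols, the following rules hold.
\begin{itemize}
\item $[j]$ is orthogonal to no $[k]$. It is orthogonal to $[A]$, or to $[A|B]$, exactly when the digit $j$ does not occur in that symbol.
\item $[C]$ is orthogonal to $[A]$ exactly when $C\cap A=\emptyset$.
\item $[C]$ is orthogonal to $[A|B]$ exactly when $C=A$, or $C=B$, or $|C\cap A|=|C\cap B|=1$.
\end{itemize}
For two symbols of the third kind, we compute the dot product directly.

In each block of Table~\ref{table:lines}, the first six symbols form a basis of $V$, and they have the same Gram matrix as the corresponding vectors $p(\ell)$. For $D_2$, all off-diagonal entries of this matrix are $-1$. For $D_1$, it is
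$$
\begin{pmatrix}
0&-1&-1&0&0&1\\
-1&0&-1&0&0&-1\\
-1&-1&0&0&-1&0\\
0&0&0&0&1&-1\\
0&0&-1&1&0&0\\
1&-1&0&-1&0&0
\end{pmatrix}.
$$
Hence each block defines an isometry $\iota_\nu\colon\F_3^6\to V$. For $j\le6$, the $j$th coordinate of $\iota_2(p)$ is minus the dot product of $p$ with the $j$th vector of the second block. This gives the last four symbols of the table. \emph{When we discuss $m_\nu$, we name the lines by their symbols under $\iota_\nu$.} The naming therefore depends on $\nu$.

\subsection{The action on $h$}
Let
$$
\FFF:=\{124,\ 135,\ 167,\ 236,\ 257,\ 347,\ 456\},
$$
which is the set of blocks of a Fano plane. Using $\iota_1$ and $\iota_2$ respectively, we put
$$
b_1:=\frac13\Bigl(5h-\sum_{j=1}^7\,[j]-\sum_{A\in\FFF}[A]\Bigr),\qquad
b_2:=\frac13\Bigl(4h-\sum_{j=1}^7\,[j]\Bigr),
$$
where the symbols now stand for classes of lines in $S$.

\begin{lemma}\label{lem:b}
The vector $b_\nu$ belongs to $W_\nu$ and is orthogonal to $m_\nu$. The lines orthogonal to $b_1$ are the $[A]$ with $A\notin\FFF$ and the $[A|B]$ with $A\in\FFF$ or $B\in\FFF$. The lines orthogonal to $b_2$ are the lines $[A]$.
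\end{lemma}

\begin{proof}
The class $\sum_k[k]$ has intersection numbers $-2$, $4$, $1$ with $[j]$, $[A]$, $[A|B]$. Hence those of $b_2$ are $2$, $0$, $1$.

Put $\Phi:=\sum_{A\in\FFF}[A]$. Each point of the Fano plane lies outside four blocks, so $(\Phi,[j])=4$. Any two blocks meet, and a $3$-element set that is not a block misses exactly one block. So $(\Phi,[A])$ is $-2$ for $A\in\FFF$, and $1$ otherwise. Now let $j$ be the digit missing from $[A|B]$. If $A$ or $B$ is a block, then each of the three blocks through $j$ meets both $A$ and $B$, and $(\Phi,[A|B])=4$. Otherwise, the block missing $A$ and the block missing $B$ both pass through $j$. Then only the third block through $j$ meets both, and $(\Phi,[A|B])=1$. Therefore $b_1$ has intersection number $0$ with the lines in the statement, and $1$ with all other lines.

By Proposition~\ref{prop:sections}\,(1), both vectors lie in $S^\vee$. From the values just found,
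\begin{align*}
(b_1,h)&=\tfrac13(20-14)=2,& b_1^2&=\tfrac13(10-14)=-\tfrac43,& (b_1,D_1)&=6,\\
(b_2,h)&=\tfrac13(16-7)=3,& b_2^2&=\tfrac13(12-14)=-\tfrac23,& (b_2,D_2)&=15 .
\end{align*}
So $b_\nu\in W_\nu$ and $(b_\nu,m_\nu)=0$.
\end{proof}

\begin{table}[ht]
{\small
$$
\begin{array}{c|cl|l}
\nu&&\text{lines}&\text{components of $D_\nu$ met by each line}\\ \hline
1&&[457]&\comps{123}\\
&&[567]&\comps{123}\\
&&[346]&\comps{12c}\\
&&[356]&\comps{12c}\\
&*&[156]&\comps{23b}\\
&*&[237|456]&\comps{1ac}\\
&*&[145],\ [267]&\comps{23c},\ \comps{13c}\\
&&[137],\ [256]&\comps{2ac},\ \comps{13b}\\
&&[357],\ [127|456]&\comps{12c},\ \comps{3ab}\\
&&[467],\ [157|236]&\comps{123},\ \comps{abc}\\ \cline{2-4}
&&P=[237],\ \ Q=[156|347]&\comps{1a},\ \comps{2b}\\ \hline
2&&[157]&\comps{2346b}\\
&*&[347],\ [256]&\comps{1256c},\ \comps{134ad}\\
&*&[457],\ [123],\ [567]&\comps{1236d},\ \comps{456bc},\ \comps{1234c}\\
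&*&[357],\ [146],\ [257]&\comps{1246d},\ \comps{235bc},\ \comps{1346d}\\
&&[135],\ [247],\ [356],\ [127]&\comps{246bd},\ \comps{1356c},\ \comps{124ad},\ \comps{3456b}\\
&&[145],\ [367],\ [245],\ [167]&\comps{236cd},\ \comps{1245b},\ \comps{136bc},\ \comps{2345d}\\ \cline{2-4}
&&P=[126],\ \ Q=[134]&\comps{345b},\ \comps{256b}
\end{array}
$$
}
\caption{The chains of $E_\nu$ and the lines $P$, $Q$}\label{table:chains}
\end{table}

\begin{proposition}\label{prop:g}
For $\nu=1,2$, we have $h^{g_\nu}=h+3^\nu b_\nu$.
\end{proposition}

\begin{proof}[Proof of Propositions~\ref{prop:phi} and~\ref{prop:g}]
We abbreviate a component $[j]$ of $D_\nu$ to its digit, and denote the other components by the letters in Table~\ref{table:lines}. The pairs of components that meet are
\begin{align*}
&\comps{1a},\ \comps{2a},\ \comps{3a},\ \comps{1b},\ \comps{2b},\ \comps{3c},\ \comps{bc}&&\text{for }\nu=1,\\
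&\comps{2a},\ \comps{3a},\ \comps{5a},\ \comps{6a},\ \comps{1b},\ \comps{4c},\ \comps{5d},\ \comps{ab},\ \comps{ac},\ \comps{bd},\ \comps{cd}&&\text{for }\nu=2 .
\end{align*}
Hence $m_\nu^2=D_\nu^2=2$. Also $(h,m_1)=6$ and $(h,m_2)=10$.

Let $E_\nu$ be the set of lines other than $P$ and $Q$ in the $\nu$th block of Table~\ref{table:chains}. The rules of Section~\ref{subsec:symbols} give the last column of the table. They also show that the rows of $E_\nu$ are mutually disjoint chains, and that $P$, $Q$ and the three starred chains satisfy the hypothesis of Lemma~\ref{lem:theta}. Let $\Theta$ be the divisor given by that lemma.

Each line of $E_1$ meets three components of $D_1$, and each line of $E_2$ meets five components of $D_2$. So $E_\nu$ is orthogonal to $m_\nu$. In the same way, $(m_\nu,P)=(m_\nu,Q)=1$. Thus $(m_\nu,\Theta)=m_\nu^2=\Theta^2=2$, and the Hodge index theorem gives $m_\nu=\Theta$ in $S$. Therefore $|m_\nu|$ defines a morphism $\phi_\nu\colon X\to\P^2$ of degree $2$.

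By Lemma~\ref{lem:b}, the vector $b_\nu\in W_\nu$ is orthogonal to $m_\nu$ and to $E_\nu$. Finally, condition~\eqref{eq:numerical} holds, since
$$
36-(6\cdot1+4\cdot4)=8+3\cdot2,\qquad 100-(1+4+2\cdot10+2\cdot20)=8+9\cdot3 .
$$
Both propositions now follow from Lemma~\ref{lem:mirror}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We finish with the descent used in~\cite[Section 6]{KS}. Let $G$ be the group generated by $\Aut(X,h)=\PGU_4(\F_9)$, $g_1$ and $g_2$. In a given coset $\gamma G\subset\Aut(X)$, choose the representative $\gamma$ so that the positive integer $(h^\gamma,h)$ is as small as possible.

Suppose that $h^\gamma\ne h$. By Proposition~\ref{prop:separate}, there are $\nu\in\{1,2\}$ and $b\in W_\nu$ with $(h^\gamma,b)<0$. By Proposition~\ref{prop:transitive}, there is $\sigma\in\Aut(X,h)$ with $b^\sigma=b_\nu$. Since $g_\nu$ is an involution, Proposition~\ref{prop:g} gives
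$$
(h^{\gamma\sigma g_\nu},h)=(h^{\gamma\sigma},\,h+3^\nu b_\nu)=(h^\gamma,h)+3^\nu(h^\gamma,b)<(h^\gamma,h),
$$
contrary to the choice of $\gamma$. Hence $\gamma\in\Aut(X,h)\subset G$. So $G$ is the only coset, and $G=\Aut(X)$.\qed

\end{document}
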